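\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\G}{\Gamma}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
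\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}

\title[Grothendieck duality over finitely generated rings]
{Grothendieck Duality and the Congruence Subgroup Property
over Finitely Generated Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lubotzky and Venkataramana proved that a finitely generated subgroup of
$\GL_n(\Z)$ is recovered from its integral representations exactly when it
has the congruence subgroup property. We determine the infinite finitely
generated domains $A$ over which this equivalence holds. If $A$ lies in a
number field, it holds for all finitely generated groups, linear or not,
and we also decide when the Grothendieck closure is countable. Over every
other $A$ it fails, already for solvable subgroups of $\GL_n(A)$.
\end{abstract}

\maketitle

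\section*{0. Introduction}

A compact group can be read off from its finite dimensional
representations. The precise statement is classical:

\begin{thm*}[Tannaka]
A compact group is the group of those automorphisms of the forgetful
functor on its finite dimensional complex representations which respect
tensor products and complex conjugation.
\end{thm*}

Grothendieck \cite{Gr} proposed an analogue for a finitely generated group
$\G$ and a commutative ring $A$. Let $\Mod_A(\G)$ be the category of
finitely generated $A$-modules with a linear action of $\G$. The
\emph{Grothendieck closure} $Cl_A(\G)$ is the group of tensor automorphisms
of the forgetful functor on $\Mod_A(\G)$. If the natural map
$\G\to Cl_A(\G)$ is an isomorphism, we write $Cl_A(\G)=\G$ and say that
$\G$ satisfies \emph{duality over $A$}.

\begin{question}\label{q}
Which finitely generated groups satisfy duality over $A$?
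\end{question}

Throughout the paper $A$ is an infinite finitely generated integral domain.
We call it a \emph{number ring} if it is contained in a number field. For
$V\in\Mod_A(\G)$, the quotients $V/IV$, with $I$ an ideal of finite index,
define the congruence topology on $\Aut(V)$. We say that $\G$ has the
\emph{congruence subgroup property} (CSP) \emph{over $A$} if it acts
faithfully on some $V$ in such a way that all its finite index subgroups
are closed in $\Aut(V)$.

Grothendieck proved duality over $\Z$ for arithmetic groups with trivial
congruence kernel. Lubotzky \cite{Lu} showed that it fails when that kernel
is finite and non-trivial, and conjectured that it fails for every
non-trivial kernel. The counterexamples to Grothendieck's problem on
profinite completions (\cite{PT}, \cite{BG}) give residually finite groups
for which it fails over every ring; see \cite{JL} for a recent account of
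that problem. The closest predecessor of this paper settles Lubotzky's
conjecture:

\begin{thm*}[Lubotzky--Venkataramana \cite{LV}]
A finitely generated subgroup of $\GL_n(\Z)$ satisfies duality over $\Z$ if
and only if it has the CSP over $\Z$.
\end{thm*}

We find the exact range of rings for which such a theorem is true.

\subsection*{Number rings}
Here Question \ref{q} has a complete answer.

\begin{thm}\label{main}
Let $A$ be a number ring and $\G$ any finitely generated group. Then
$Cl_A(\G)=\G$ if and only if $\G$ has the CSP over $A$.

In that case there is an embedding $\rho:\G\to\GL_n(A)$ with the following
properties. The image of every finite index subgroup is congruence closed.
If $G$ is the Zariski closure of $\rho(\G)$ over $\Q$, then $D=[G^0,G^0]$
is simply connected, and $\rho(\G)$ contains a congruence subgroup of
$D(\Q)\cap\GL_n(A)$.
\end{thm}

We deduce this from a result on the size of the closure. A hat denotes
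profinite completion.

\begin{thm}\label{size}
Let $A$ be a number ring and $\G$ a finitely generated group. The following
are equivalent.
\begin{enumerate}[(a)]
\item $Cl_A(\G)$ has cardinality less than $2^{\aleph_0}$.
\item $\wh\G$ acts faithfully on $\wh V$ for some $V\in\Mod_A(\G)$.
\item There is $\rho:\G\to\GL_n(A)$ such that
$\wh\rho:\wh\G\to\GL_n(\wh A)$ is injective and identifies $Cl_A(\G)$ with
the congruence closure of $\rho(\G)$ in $\GL_n(A)$.
\end{enumerate}
\end{thm}

In particular, Lubotzky's conjecture holds in the $S$-arithmetic setting.

\begin{cor}\label{sarith}
Let $\mathbf G$ be an absolutely almost simple, simply connected group over
a number field $K$. Let $S$ be a finite set of finite places at which
$\mathbf G$ is isotropic, $A$ the ring of $S$-integers, and $\G$ an
infinite $S$-congruence subgroup of $\mathbf G(K)$. Then $Cl_A(\G)=\G$ if
and only if the $S$-congruence kernel is trivial.
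\end{cor}

\begin{cor}\label{betti}
If the finite index subgroups of $\G$ have unbounded first Betti number,
for instance if $\G$ is a non-abelian free group, then
$|Cl_A(\G)|=2^{\aleph_0}$ for every number ring $A$.
\end{cor}

\subsection*{All other rings}
The CSP implies duality over every $A$, and one might expect the converse
to be equally general. In fact it characterizes number rings.

\begin{thm}\label{counter}
Let $A$ be an infinite finitely generated domain which is not a number
ring. Then there is a finitely generated solvable subgroup $\G$ of some
$\GL_n(A)$ such that $Cl_A(\G)=\G$, although for no $V\in\Mod_A(\G)$ does
$\wh\G$ act faithfully on $\wh V$. In particular $\G$ does not have the CSP
over $A$.
\end{thm}

So both Theorem \ref{main} and Theorem \ref{size} fail over $\F_p[t]$ and
over $\Z[t]$.

We add some words on the proofs. From \cite{LV} we take the idea of passing
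to simply connected representations and applying strong approximation to an
inverse system. For $A=\Z$, Theorem \ref{main} follows from \cite{LV} and
the elementary Lemma \ref{baire}. The key step of \cite{LV} is that the
closure maps onto the congruence closure in each simply connected
representation, and this is false once a prime is inverted. For example,
$Cl_{\Z[1/2]}(\Z)=\Z$, while a unipotent copy of $\Z$ in $\GL_2(\Z[1/2])$
has congruence closure $\Z[1/2]$. In \S2 we therefore replace the
congruence closure by a smaller group, independent of $A$, which does lift.
In \S3 we show that if $Cl_A(\G)$ is countable, a single representation
defines it.

The groups of Theorem \ref{counter} are center-by-metabelian, like the
examples of P.~Hall \cite{Ha}. In \S4 we attach representations of them to
linear recurrence sequences. In \S5 we choose the center so that infinitely
many recurrences cut out $\G$, but no finite set of them does. In positive
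characteristic we use the sequence $(u+v)^n-u^n-v^n$, familiar from the
failure of the Skolem--Mahler--Lech theorem (see \cite{De}). In
characteristic zero we use the Fibonacci numbers.

\section{Preliminaries on Completions and Algebraic Groups}

\subsection{Completions}
Let $V$ be a finitely generated module over a finitely generated
commutative ring. Its profinite completion is
$\wh V=\prod_\fm\wh V_\fm$, the product being over all maximal ideals.
Completion is exact and $V\to\wh V$ is injective. Hence
$\wh{V'}\cap V=V'$ for each submodule $V'$.

If $\G$ acts on $V$, then $\wh\G$ acts on $\wh V$. We say that
$g\in\wh\G$ \emph{preserves} $V$ if $gV\subset V$. Then $gV=V$, because
$V/gV$ has zero completion, and $g$ preserves every $\G$-stable submodule.
The following description is due to Lubotzky \cite{Lu}; we include the
proof.

\begin{lemma}\label{descr}
$Cl_A(\G)$ is the group of all $g\in\wh\G$ which preserve every
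$V\in\Mod_A(\G)$.
\end{lemma}

\begin{proof}
Such a $g$ defines a tensor automorphism, and is determined by it.
Conversely, let $\alpha\in Cl_A(\G)$ and let $F$ be a finite quotient of
$\G$. On the algebra $A^F$ of functions, $\alpha$ is an algebra
automorphism commuting with right translations. As $A$ is a domain, it is
left translation by an element of $F$. These elements define $g\in\wh\G$.
A module on which $\G$ acts through $F$ is a quotient of a sum of copies of
$A^F$. So $\alpha=g$ on each finite module $V/IV$, and hence on $V$.
\end{proof}

\begin{lemma}\label{csp}
Let $\G$ act faithfully on $V\in\Mod_A(\G)$. All finite index subgroups of
$\G$ are closed in $\Aut(V)$ if and only if $\wh\G$ acts faithfully on
$\wh V$ and only the elements of $\G$ preserve $V$. In particular the CSP
implies duality.
\end{lemma}

\begin{proof}
The congruence closure of $\G'\le\G$ is the intersection of $\Aut(V)$ with
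the image of $\ol{\G'}\le\wh\G$. If all finite index subgroups are closed,
they are open in $\G$, so $\wh\G$ acts faithfully; and the closedness of
$\G$ gives the second condition. The converse holds because
$\ol{\G'}\cap\G=\G'$ when $\G'$ has finite index.
\end{proof}

\begin{lemma}\label{baire}
Either $Cl_A(\G)$ acts faithfully on some $V\in\Mod_A(\G)$, and is
countable, or it has cardinality $2^{\aleph_0}$.
\end{lemma}

\begin{proof}
There are countably many modules up to isomorphism. Let $V_i$ be the sum of
the first $i$ of them. By Lemma \ref{descr} and the compactness of $\wh\G$,
the group $Cl_A(\G)$ is the inverse limit of the congruence closures of
$\G$ in the countable groups $\Aut(V_i)$. So it is a complete separable
metric space. If it is faithful on no $V_i$, it has no isolated points.
\end{proof}

\subsection{Simply connected groups}
We call an algebraic group in characteristic zero \emph{simply connected}
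if it has the form $U\rtimes H$, with $U$ unipotent and $H$ connected,
semisimple and simply connected.

\begin{lemma}\label{alg}
\begin{enumerate}[(i)]
\item Let $G$ be connected and let $L$ be an almost simple factor of a
maximal connected semisimple subgroup. A normal subgroup $N$ of $G$ either
contains $L$ or maps trivially under the projection $G\to L^{ad}$.
\item If $N$ is a connected normal subgroup of a simply connected group
$D=U\rtimes H$, then $N=(N\cap U)\rtimes(N\cap H)$, and $N$ and $D/N$ are
simply connected. Every ideal of $\operatorname{Lie}D$ is the Lie algebra
of such an $N$.
\item A surjective homomorphism of simply connected groups has connected
kernel and has a section as a morphism of varieties. So it is surjective on
rational points, and over $\Q$ it is open and surjective on points over the
finite adeles $\Af$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N$ maps non-trivially to $L^{ad}$, then $L$ lies in the product of $N$
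and the radical. Its image in $G/N$ is then solvable, hence trivial. This
proves (i), and (ii) follows from (i) and its analogue for Lie algebras. In
(iii) the kernel is connected because the target has no non-trivial
connected finite cover. The map on semisimple parts is a projection onto a
direct factor, and the map on unipotent radicals has a section given by the
exponential.
\end{proof}

We shall use three known theorems.

\begin{enumerate}
\item[(SA)] (Kneser, Platonov; \cite[Theorem 7.12]{PR}.) Let $L$ be an
absolutely almost simple, simply connected group over a number field $k$,
and let $T$ be a finite set of places containing the infinite ones. If
$\prod_{v\in T}L(k_v)$ is non-compact, then $L(k)$ is dense in the adelic
points of $L$ away from $T$.
\item[(N)] (Nori \cite[\S5]{No}; see also \cite{MVW}, \cite{We}.) If $D$ is
a simply connected $\Q$-group, a finitely generated Zariski dense subgroup
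of $D(\Q)$ is dense in $\prod_{p\notin T}D(\Z_p)$ for every sufficiently
large finite set $T$ of primes.
\item[(C)] (Chevalley \cite{Ch}.) Let $E$ be a finitely generated subgroup
of the multiplicative group of a number field. For every finite set $T$ of
places, the profinite completion of $E$ embeds in the product of the local
unit groups at the finite places outside $T$ where $E$ consists of units.
\end{enumerate}

\section{The Arithmetic Lifting Theorem}

In \S\S2--3, $A$ is a number ring with fraction field $K$. Its
normalization is a ring of $S$-integers, finite as an $A$-module. Let $S_0$
be the finite set of primes below $S$.

\subsection{Simply connected representations}
A $K$-representation $(\rho,W)$ of $\G$ is \emph{integral} if
$W=V\otimes\Q$ for some $V\in\Mod_A(\G)$. Equivalently, $\G$ is bounded on
$W_v=W\otimes_KK_v$ for every finite place $v\notin S$. The group $\wh\G$
acts on the restricted product $\wh W=\wh V\otimes\Q$ of these $W_v$. The
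torsion of $V$ is finite, and $\wh V\cap W=V$ when $V$ is torsion-free.
Hence $g\in\wh\G$ preserves $V$ if and only if $gW=W$, and we then say that
$g$ preserves $W$.

Let $G$ be the Zariski closure of $\rho(\G)$ in $\GL_\Q(W)$, and put
\[
\G^0=\rho^{-1}(G^0),\quad D=[G^0,G^0],\quad \Theta=\rho^{-1}(D),\quad
\Delta=\rho(\Theta).
\]
Then $\Delta$ is Zariski dense in $D$, and $\G/\Theta$ is virtually
abelian. We call $W$ \emph{simply connected} if it is integral and $D$ is
simply connected. We write $W\le W'$ if $W$ is a direct summand of $W'$.
Objects attached to $W'$ carry a prime, and $\pi:D'\to D$ is the natural
surjection. The next lemma adapts a lemma of \cite[\S3]{LV}.

\begin{lemma}\label{cofinal}
Every integral representation $W$ is a direct summand of a simply connected
one which comes from a homomorphism $\G\to\GL_n(A)$.
\end{lemma}

\begin{proof}
Let $\mathbf G$ be the identity component of the Zariski closure of
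$\rho(\G)$ over $K$. Let $\mathbf H$ be its largest semisimple adjoint
quotient, with simply connected cover $\widetilde{\mathbf H}$. The cokernel
of $\widetilde{\mathbf H}(K)\to\mathbf H(K)$ is abelian of finite exponent,
and finitely generated linear groups are residually finite. So on a normal
subgroup $\G_1$ of finite index the map to $\mathbf H(K)$ lifts to
$\widetilde{\mathbf H}(K)$. The lift is bounded at each $v\notin S$. Let
$X$ be a faithful representation of $\widetilde{\mathbf H}$. Then
$W'=W\oplus\Ind_{\G_1}^\G X$ is integral.

Over $\ol\Q$, the group $G'^0$ is a subdirect product of Galois conjugates
of $\mathbf G$ and $\widetilde{\mathbf H}$. A surjection from $G'^0$ onto a
simple adjoint group $L$ factors through one of the projections. Otherwise
the kernel of each projection would map onto $L$, and so would the iterated
commutator of these kernels, which is trivial. By construction it then
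factors through a conjugate of $\widetilde{\mathbf H}$, so it lifts to the
simply connected cover of $L$. As this holds for all $L$, the group $D'$ is
simply connected.

Finally, a free $A$-lattice in $W'$ is commensurable with a $\G$-stable
one, so its stabilizer $\G_2$ has finite index. The representation
$\Ind_{\G_2}^\G W'$ has a stable free lattice, has $W'$ as a summand, and
has the same group $G'^0$.
\end{proof}

\subsection{The group which lifts}
Let $W$ be simply connected and write $D=U\rtimes H$. Call an almost simple
factor $L$ of $H_{\Q_p}$ \emph{unbounded} if the image of $\G^0$ in
$L^{ad}(\Q_p)$ is not relatively compact. Let $M_p$ be the smallest normal
algebraic subgroup of $D_{\Q_p}$ containing the unbounded factors. It is
connected, and it does not depend on $H$, since all choices of $H$ are
conjugate.

\begin{defn}
Put $\cM=\prod_pM_p(\Q_p)$. Let $\Omega$ be the closure of $\Delta\cM$ in
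$D(\Af)$, and let $\Lambda=\Omega\cap D(\Q)$.
\end{defn}

By (i) of the next lemma, the product defining $\cM$ is finite.

\begin{lemma}\label{M}
\begin{enumerate}[(i)]
\item $M_p$ acts trivially on $W_v$ for $v\mid p$, $v\notin S$. Hence
$M_p=1$ for $p\notin S_0$, and each element of $\Omega$ acts on $\wh W$ as
some element of $\wh\G$ does.
\item Every finitely generated subgroup of $\Delta$ has relatively compact
image in $D(\Af)/\cM$.
\item If $W\le W'$ are simply connected, then $\pi(\cM')=\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose a factor $L$ acts non-trivially on $W_v$. By Lemma
\ref{alg}(i), $G^0\to L^{ad}$ factors through the action on $W_v$, where
$\G^0$ is bounded. So $L$ is not unbounded. The last assertion follows
because $\wh\G$ is compact.

(ii) Such a subgroup lies in $D(\Z_p)$ for almost all $p$. For each $p$ it
is bounded in the semisimple quotient of $D/M_p$. In a faithful
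representation of $D/M_p$ it is therefore block triangular with bounded
diagonal blocks. Conjugation by a diagonal matrix makes its finitely many
generators integral.

(iii) Each factor of $H'_{\Q_p}$ is either killed by $\pi$ or mapped
isomorphically onto a factor of $\pi(H')_{\Q_p}$, and in the second case
unboundedness is the same for both. So $\pi(M'_p)=M_p$. Now apply Lemma
\ref{alg}(iii).
\end{proof}

\begin{prop}\label{open}
$\Omega$ is open in $D(\Af)$.
\end{prop}

\begin{proof}
Choose a finitely generated $\Delta_0\le\Delta$ whose Zariski closure has
maximal dimension, and let $J$ be the identity component of that closure.
Then $\Delta$ normalizes $J$, and its image in $(D/J)(\Q)$ is locally
finite. Finite subgroups of $\GL_n(\Q)$ have bounded order, so this image
is finite and $J=D$.

By (N) there is a finite set $T\supset S_0$ such that $\Delta_0$ is dense
in $Y=\prod_{p\notin T}D(\Z_p)$. Enlarging $T$, we may assume that each
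factor $D(\Z_p)$ of $Y$ is generated by its pro-$p$ subgroups, since
$H(\F_p)$ is generated by unipotent elements for almost all $p$.

For $p\in T$, the closure $X_p$ of $\Delta_0$ in $(D/M_p)(\Q_p)$ is
compact. By Zariski density its Lie algebra is an ideal, so it belongs to a
connected normal subgroup. In the quotient by that subgroup $\Delta_0$ is
finite and Zariski dense, so the quotient is trivial. Thus $X_p$ is open.
Each $X_p$ is virtually pro-$p$, so the closure $X$ of $\Delta_0$ in
$\prod_{p\in T}X_p$ is open as well.

By Goursat's lemma it remains to show that a common continuous quotient $F$
of $X$ and $Y$ is finite. The order of $F$ involves finitely many primes,
and those outside $T$ occur to finite powers. So almost all factors of $Y$
map trivially to $F$. Each of the others is virtually pro-$p$ with
$p\notin T$, and has finite image.
\end{proof}

\begin{lemma}\label{sa}
Let $N$ be a connected normal $\Q$-subgroup of $D$. Then
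$N(\Af)=N(\Q)\,(\Omega\cap N(\Af))$. If $N\ne1$, then $\Lambda\cap N\ne1$.
\end{lemma}

\begin{proof}
We claim that the group $N(\Q)(\cM\cap N(\Af))$ is dense in $N(\Af)$. Its
closure contains the adelic points of $N\cap U$. Let $L$ be a $\Q$-almost
simple factor of $N\cap H$. If $L(\mathbb R)$ is non-compact, the closure
contains $L(\Af)$ by (SA). Suppose $L(\mathbb R)$ is compact. The image of
$\G^0$ in $L^{ad}(\Q)$ is infinite and finitely generated, and it is
discrete in the full adelic group. So it is unbounded at some prime $p$.
Then $\cM$ contains a non-compact factor of $L(\Q_p)$, and (SA) applies
again.

The claim and Proposition \ref{open} give the first assertion. They also
show that $\Lambda\cap N$ is dense in an open subgroup of $N(\Q_q)$ for
$q\notin S_0$, which gives the second.
\end{proof}

\begin{prop}\label{onto}
Let $W\le W'$ be simply connected. Then $\Lambda=\Delta\,\pi(\Lambda')$,
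and every element of $\Delta$ has a positive power in $\pi(\Lambda')$.
\end{prop}

\begin{proof}
We first show that $\pi(\Lambda')=\pi(\Omega')\cap D(\Q)$. Let
$b=\pi(\omega)\in D(\Q)$ with $\omega\in\Omega'$, and lift $b$ to
$b'\in D'(\Q)$. Put $N=\ker\pi$. By Lemma \ref{sa},
$b'^{-1}\omega=n\omega_1$ with $n\in N(\Q)$ and
$\omega_1\in\Omega'\cap N(\Af)$. Then $b'n=\omega\omega_1^{-1}$ lies in
$\Lambda'$ and maps to $b$.

Now $\pi(\Omega')$ is an open subgroup of $\Omega$ containing $\cM$. Hence
$\Omega=\Delta\,\pi(\Omega')$, which gives the first assertion. The second
follows from Lemma \ref{M}(ii), applied to a cyclic group.
\end{proof}

\begin{thm}\label{lift}
If $W$ is simply connected, then every element of $\Lambda$ is the
restriction to $W$ of an element of $Cl_A(\G)$.
\end{thm}

\begin{proof}
Choose simply connected representations $W=W_1\le W_2\le\cdots$ such that
every integral representation is a summand of some $W_i$. By Proposition
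\ref{onto}, the restriction maps
$\rho_{i+1}(\G)\Lambda_{i+1}\to\rho_i(\G)\Lambda_i$ are surjective. So any
$b_1\in\Lambda_1$ extends to a compatible sequence $(b_i)$. The set of
$g\in\wh\G$ acting on $\wh W_i$ as $b_i$ is closed, and it is non-empty by
Lemma \ref{M}(i). These sets decrease, so they have a common element. It
preserves every $W_i$.
\end{proof}

\section{The Grothendieck closure over number rings}

In the next two propositions we assume that $Cl_A(\G)$ acts faithfully on a
simply connected representation $(\rho_1,W_1)$.

\begin{prop}\label{stable}
If $W'\ge W_1$ is simply connected, then $\pi:D'\to D_1$ is an isomorphism
and $\Theta'$ has finite index in $\Theta_1$.
\end{prop}

\begin{proof}
If $\ker\pi\ne1$, then Lemma \ref{sa} and Theorem \ref{lift} give a
non-trivial element of $Cl_A(\G)$ acting trivially on $W_1$. So $\pi$ is an
isomorphism.

Let $\gamma\in\Theta_1$. By Proposition \ref{onto},
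$\rho_1(\gamma^m)=\pi(b)$ for some $m\ge1$ and $b\in\Lambda'$. Let
$g\in Cl_A(\G)$ act on $W'$ as $b$. Then $g$ and $\gamma^m$ agree on $W_1$,
so they are equal in $\wh\G$. Hence $\rho'(\gamma^m)=b\in D'$. Thus
$\Theta_1/\Theta'$ is a torsion subgroup of the finitely generated
virtually abelian group $\G/\Theta'$, and so it is finite.
\end{proof}

We may now identify the groups $D$ of all simply connected $W\ge W_1$. Let
$J_p(W)$ be the kernel of the action of $D_{\Q_p}$ on
$W_{(p)}=\bigoplus_{v\mid p,\,v\notin S}W_v$.

\begin{prop}\label{single}
All sufficiently large simply connected $W\ge W_1$ satisfy:
\begin{enumerate}[(a)]
\item every $g\in\wh\G$ which preserves $W$ lies in $\G\,\ol{\Theta_1}$;
\item $J_p(W')=J_p(W)$ for all $p$ and all simply connected $W'\ge W$.
\end{enumerate}
Whenever (a) and (b) hold, $Cl_A(\G)=\{g\in\wh\G: gW=W\}$.
\end{prop}

\begin{proof}
Let $\Z$ act on $A^2$ through an integer matrix of determinant $1$ with an
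eigenvalue $\epsilon$ of infinite order. If $n\in\wh\Z$ preserves $A^2$,
then $\epsilon^n$ agrees, away from $S$, with an $S$-unit of $K(\epsilon)$.
By (C) this equality holds in the profinite completion of the group of
$S$-units, so $n\in\Z$. Take a sum of such representations of a free
abelian subgroup of finite index in $\G/\Theta_1$, and induce it to
$\G/\Theta_1$. Every $W$ having the result as a summand satisfies (a).

The algebraic groups $J_p(W)$ decrease as $W$ grows, and they are trivial
for $p$ outside the finite set $S_0$. This gives (b).

Assume (a) and (b). Let $g$ preserve $W$ and let $W'\ge W$ be simply
connected. We must show that $g$ preserves $W'$. By Proposition
\ref{stable}, $\G\,\ol{\Theta_1}=\G\,\ol{\Theta'}$. So we may assume that
$g=\lim\theta_n$ with $\theta_n\in\Theta'$. For $q\notin S_0$, the map
$b=g|_W$ is the $q$-adic limit of the $\rho(\theta_n)$. Hence $b\in D(\Q)$.
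Let $b'$ be the corresponding element of $D'(\Q)$.

By (b), restriction is an isomorphism of algebraic groups from the image of
$D'$ in $\GL(W'_{(p)})$ to the image of $D$ in $\GL(W_{(p)})$. Since
$\rho(\theta_n)\to b$ on $W_{(p)}$, it follows that
$\rho'(\theta_n)\to b'$ on $W'_{(p)}$. This holds for every $p$, so $g$
acts on $\wh{W'}$ as $b'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
Clearly (c) implies (b), and (b) implies (a). Assume (a). By Lemma
\ref{baire}, $Cl_A(\G)$ is faithful on some module $V$. If $m\ge1$ kills
the torsion of $V$, then $V$ embeds in $(V\otimes\Q)\oplus V/mV$. So
$Cl_A(\G)$ is faithful on the sum of $V\otimes\Q$ and the permutation
representation on the finite set $V/mV$. By Lemma \ref{cofinal} it is
faithful on a simply connected $W_1$.

Take $W$ as in Proposition \ref{single}, coming from
$\rho:\G\to\GL_n(A)$. The kernel of $\wh\rho$ preserves $W$, so it lies in
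$Cl_A(\G)$. It acts trivially on $W_1$, so it is trivial. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{csp}, the CSP implies duality. Suppose $Cl_A(\G)=\G$. The
simply connected representation $\rho$ just constructed satisfies the
criterion of Lemma \ref{csp}, so $\G$ has the CSP.

The group $\Omega$ is open, and each map $D(\Q_p)\to(D/J_p(W))(\Q_p)$ is
open. So every $b$ in a sufficiently deep congruence subgroup of
$D(\Q)\cap\GL_n(A)$ acts on $\wh W$ as an element of $\Omega$ does. By
Lemma \ref{M}(i), $b$ lies in the congruence closure of $\rho(\G)$, which
is $\rho(\G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sarith}]
A trivial congruence kernel gives the CSP. Conversely, let $Cl_A(\G)=\G$
and let $W_1$ be a faithful $K$-representation of $\mathbf G$. By (SA),
$\G$ is Zariski dense in $D_1=R_{K/\Q}\mathbf G$, so $\Theta_1=\G$. As $\G$
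is a lattice in the product of the $\mathbf G(K_v)$ over $S$ and the
infinite places, it is unbounded at each $v\in S$. Hence $J_p(W_1)=M_p$,
which by Lemma \ref{M}(i) lies in every $J_p(W')$. So $W=W_1$ satisfies (a)
and (b) of Proposition \ref{single}. The congruence kernel therefore lies
in $Cl_A(\G)=\G$, and it is trivial because it acts trivially on $W_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{betti}]
Suppose $Cl_A(\G)$ is countable, and take $W_1$ as in the proof of Theorem
\ref{size}. Let $\G'$ have finite index and let $\chi:\G'\to\Z$ be a
homomorphism. View $\chi$ as a unipotent representation on $K^2$, and
choose a simply connected $W'\ge W_1\oplus\Ind\chi$. The image of $\G$ in
$\GL(\Ind\chi)$ is virtually abelian, so $\Theta'$ acts trivially on
$\Ind\chi$. By Proposition \ref{stable}, $\chi$ vanishes on
$\Theta_1\cap\G'$. So $b_1(\G')$ is at most the Hirsch length of
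$\G/\Theta_1$.
\end{proof}

\section{Center-by-metabelian groups}

From now on $A$ is not a number ring. Put $R=R_0[x,x^{-1}]$, where $R_0$,
an integer $r$ and a list of \emph{admissible} rings are as follows.
\begin{itemize}
\item If $A$ has characteristic $p$ and dimension $d$, let
$R_0=\F_p[s_1^{\pm1},\dots,s_{d-1}^{\pm1}]$ and $r=1$. The admissible rings
are $R$ and $R[1/(x^p+x)]$.
\item If $A$ has characteristic zero, let $R_0=A\cap\Q$ and $r=2$. Thus
$R_0$ is $\Z$ with finitely many primes inverted. The admissible rings are
$R$ and the rings $R/p^mR$.
\end{itemize}

The descent argument in the next proof goes back to Grothendieck \cite{Gr};
see also \cite[\S3]{JL}.

\begin{lemma}\label{change}
Let $B$ be admissible and let a finitely generated group $\G$ act linearly
on $W=B^m$. Then $Cl_A(\G)$ preserves $W$. If $B$ has the same
characteristic as $A$, then $\GL_m(B)$ embeds in some $\GL_n(A)$.
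\end{lemma}

\begin{proof}
In characteristic $p$, both $A$ and $B$ are finite extensions of a
polynomial ring $P$ in $d$ variables over $\F_p$. As $B$ is regular, $W$ is
projective over $P$. So $W$ embeds in $W\otimes_PA$, which is finite over
$P$, and both assertions follow.

In characteristic zero, $R$ is free of rank two over $P=R_0[t]$, where
$t=x+x^{-1}$, and $P$ embeds in $A$. This gives the second assertion.

Let $\fn$ be a maximal ideal of $P$, of residue characteristic $p$. We
claim that some homomorphism $P\to A$ is flat at a point above $\fn$. The
prime $p$ is not invertible in $A$. If $\fp$ is minimal over $pA$, then
$\dim A/\fp=\dim A-1\ge1$. Choose $\tau\in A$ transcendental modulo $\fp$.
The map $t\mapsto\tau$ is flat at $\fp$, because $P_{pP}$ is a discrete
valuation ring. Its flat locus has open image, so this image contains all
but finitely many points of $\Spec P/pP$. Choose a closed point $\fn'$ among
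them whose residue field contains that of $\fn$, and a monic $f\in\Z[t]$ of
positive degree which maps $\fn'$ to $\fn$. Then $t\mapsto f(\tau)$ proves
the claim.

By quasi-compactness we obtain finitely many maps $P\to A$ and elements
$h_i\in A$ such that $A'=\prod_iA[1/h_i]$ is faithfully flat over $P$. Let
$g\in Cl_A(\G)$. For each of these maps $g$ preserves $W\otimes_PA$, so it
preserves $W\otimes_PA'$. Let $w\in W$ and $z=g(w\otimes1)$. Modulo any
finite index ideal of $A'\otimes_PA'$, both images of $z$ in
$W\otimes_PA'\otimes_PA'$ equal $\gamma w\otimes1\otimes1$ for
$\gamma\in\G$ close to $g$. So these images coincide, and by faithfully
flat descent $z=w'\otimes1$ with $w'\in W$. For each finite index ideal $I$
of $P$, the module $W/IW$ embeds in the residually finite module
$(W/IW)\otimes_PA'$. Hence $gw=w'$.
\end{proof}

Let $\cH$ be the solvable group of matrices
\[
\begin{pmatrix}1_r&a&c\\0&q&b\\0&0&1\end{pmatrix},\qquad
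a,c\in R^r,\quad b\in R,\quad q\in R^\times .
\]
Write $e_{12}(a)$, $e_{23}(b)$, $e_{13}(c)$ and $t_q$ for the matrices with
a single non-trivial parameter. The elements $e_{13}(c)$ are central, and
\begin{equation}\label{comm}
t_qe_{23}(b)t_q^{-1}=e_{23}(qb),\qquad [e_{12}(a),e_{23}(b)]=e_{13}(ab).
\end{equation}
The group $R^\times$ is finitely generated and generates the ring $R$, so
$\cH$ is finitely generated.

The profinite completion of $R^\times$ embeds in $\wh R^\times$. This is
clear for monomials, and for the constants it follows from (C). By
\eqref{comm} and the similar rule for $e_{12}$, a normal subgroup of finite
index in $\cH$ contains all $e_{ij}$ with entries in some finite index
ideal. Hence $\wh\cH$ consists of the matrices of the same shape over
$\wh R$, with $q$ in the closure of $R^\times$.

For an $R_0$-submodule $Z\subset R^r$ with closure $\ol Z\subset\wh R^r$,
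put
\[
\G_Z=\cH/e_{13}(Z),\qquad\text{so that}\qquad
\wh{\G_Z}=\wh\cH/e_{13}(\ol Z).
\]

\begin{defn}
Let $B$ be admissible. An $R_0$-linear map $T:R^r\to B$ is
\emph{recurrent} if there is a monic $f\in B[y]$ with $f(0)\in B^\times$
such that, for each $v\in R_0^r$, the sequence $(T(x^nv))_{n\in\Z}$
satisfies the linear recurrence with characteristic polynomial $f$.
\end{defn}

\begin{prop}\label{rec}
A recurrent map $T$ extends continuously to $\wh R^r\to\wh B$. Moreover:
\begin{enumerate}[(i)]
\item Every element of $Cl_A(\G_Z)$ has the form $\gamma\,e_{13}(\mu)$,
where $\gamma\in\G_Z$ and $\mu\in\wh R^r$ satisfies $T\mu\in B$ for every
recurrent $T:R^r\to B$ vanishing on $Z$.
\item If $Z$ is the kernel of a recurrent map to a ring $B$ of the same
characteristic as $A$, then $\G_Z$ embeds in some $\GL_n(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C=B[y]/(f)$ and let $u:R\to C$ be the $R_0$-algebra map with
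$u(x)=y$. Then $T=\kappa\circ u$ for a $B$-linear map $\kappa:C^r\to B$,
which gives the continuity. The group $\cH$ acts on the free $B$-module
$B\oplus C\oplus B$ by
\[
(\xi,\eta,\zeta)\mapsto
\bigl(\xi+\kappa(u(a)\eta)+T(c)\zeta,\ u(q)\eta+u(b)\zeta,\ \zeta\bigr).
\]
If $T(Z)=0$, this is an action of $\G_Z$. The upper left block (entries
$a,q$) and the lower right block (entries $q,b$) give two more
representations of $\G_Z$, over $R$. If $Z=\ker T$, the sum of the three is
faithful, and Lemma \ref{change} gives (ii).

By Lemma \ref{change}, an element $g$ of $Cl_A(\G_Z)$ preserves the two
blocks. So its entries $a,b,q,q^{-1}$ lie in $R$, and
$g=\gamma\,e_{13}(\mu)$. Then $e_{13}(\mu)$ preserves $B\oplus C\oplus B$,
and it sends $(0,0,1)$ to $(T\mu,0,1)$.
\end{proof}

Finally, $\wh R=\varprojlim_m\wh R_0[x]/(x^m-1)$. We therefore regard
$\mu\in\wh R$ as an $\wh R_0$-valued measure on $\wh\Z$, with $x^n$ the unit
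mass at $n$. We write $\mu|_U$ for its restriction to a clopen set $U$.

\section{Duality without the congruence subgroup property}

\subsection{Positive characteristic}
Let $\Sigma=\{1,p,p^2,\dots\}$. Let $Z$ be the $R_0$-span of the $x^n$ with
$n\in\Sigma$, that is, the module of additive polynomials in $x$. Put
$\G=\G_Z$. A measure lies in $\ol Z$ if and only if it vanishes on every
residue class disjoint from $\Sigma$.

\begin{prop}\label{dualp}
$\G$ embeds in some $\GL_n(A)$, and $Cl_A(\G)=\G$.
\end{prop}

\begin{proof}
Put $B=R[1/(x^p+x)]$. We use the following $R_0$-linear maps, all of which
vanish on $Z$:
\begin{itemize}
\item $\Phi:R\to B$, with $\Phi(x^n)=(x^p+x)^n-x^{pn}-x^n$;
\item $T_k:R\to R$ for $k\ge0$, with $T_k(x^n)=x^n-x^{p^k}$ if $v_p(n)=k$,
and $T_k(x^n)=0$ otherwise;
\item restriction to a residue class $U$ disjoint from $\Sigma$.
\end{itemize}
They are recurrent, being sums of geometric progressions with periodic
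coefficients. Suppose that $\mu\in\wh R$ has image in $B$ under $\Phi$, and
image in $R$ under the other maps. By Proposition \ref{rec} it suffices to
show that $\mu\in R+\ol Z$ and that $\ker\Phi=Z$.

Put $f_k=T_k\mu$ and $\mu_k=\mu|_{p^k\wh\Z}$. Then $f_k$ is a Laurent
polynomial whose exponents all have $p$-adic valuation $k$, and
\begin{equation}\label{tele}
\mu_k\equiv f_k+\mu_{k+1}\pmod{\ol Z}.
\end{equation}
So the elements $\phi_k=\Phi\mu_k$ satisfy $\phi_k=\Phi f_k+\phi_{k+1}$,
and by induction they lie in $B$. They also lie in the closure of
$B_k=R_0[x^{\pm p^k},(x^p+x)^{-p^k}]$. As $B$ is finite over $B_k$, this
subring is closed, so $\phi_k\in B_k$.

We view elements of $B$ as rational functions of $x$. Let $o(\cdot)\ge0$ be
the order of the pole either at $\infty$ or at a fixed root $\alpha\ne0$ of
$x^p+x$. In both cases $p^{k+1}$ divides $o(\phi_{k+1})$.

If the largest exponent of $f_k$ is $p^km$ with $m>1$, then $\Phi f_k$ has
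a pole of order $p^k(p(m-1)+1)$ at $\infty$; otherwise it has no pole
there. If the smallest exponent is $-p^km<0$, then $\Phi f_k$ has a pole of
order $p^km$ at $\alpha$; otherwise it has no pole there. So
$o(\Phi f_k)$ is either zero or exactly divisible by $p^k$. The poles of
$\Phi f_k$ and $\phi_{k+1}$ therefore cannot cancel:
\[
o(\phi_k)=\max\{o(\Phi f_k),\,o(\phi_{k+1})\}.
\]
Hence $o(\Phi f_k)\le o(\phi_0)$ for all $k$. For large $k$ this forces
$o(\Phi f_k)=0$ at both points, so $f_k\in Z$. If $\mu\in R$ and
$\Phi\mu=0$, the same holds for every $k$, so $\mu\in Z+R_0$. Since
$\Phi(1)=-1$, we get $\ker\Phi=Z$.

By \eqref{tele}, after subtracting an element of $R$ we may assume that
$\mu\equiv\mu_k\pmod{\ol Z}$ for all large $k$. Let $U$ be a residue class
disjoint from $\Sigma$. Then $\mu|_U=\mu_k|_U$ is a Laurent polynomial
whose exponents are divisible by $p^k$ for all large $k$. So it is a
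constant in $R_0$. This constant is zero if $0\notin U$, and it is the same
for all $U$ containing $0$. Subtracting it leaves an element of $\ol Z$.
\end{proof}

The failure of the CSP comes from the degrees of residue fields over
$\F_p$. A correspondence between curves can change these degrees only by
bounded factors.

\begin{prop}\label{nocspp}
For no $V\in\Mod_A(\G)$ does $\wh\G$ act faithfully on $\wh V$.
\end{prop}

\begin{proof}
Let $C_0$ be the commutative $A$-subalgebra of $\End(V)$ generated by the
$t_q$, and put $C=C_0\otimes_AC_0$. This is a finite $A$-algebra, so
$\dim C\le d$. Let $\psi:R\to C$ be the ring homomorphism which sends each
monomial $q$ to $t_q\otimes t_q^{-1}$.

\emph{Step 1: which points of $\Spec R$ are seen.} Let $M=V/\fm^kV$, with
$\fm$ maximal in $A$. Let $I$ be the ideal of all $b\in R$ such that
$e_{23}(b)$ acts trivially on $M$. It has finite index, and by
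\eqref{comm} the group $e_{13}(I)$ acts trivially. So the action of
$e_{13}(\mu)$ on $M$ depends only on the components
$\mu_\fn\in\wh R_\fn$ at the maximal ideals $\fn\supset I$.

Each such $\fn$ equals $\psi^{-1}(\fc)$ for a maximal ideal $\fc$ of $C$
above $\fm$. To see this, take a composition series
$M=M^0\supset M^1\supset\cdots$ over $A[\G]$, with factors $M_i$. The
matrices with $q=1$ act as a normal $p$-subgroup, so they act trivially on
each $M_i$. The ideals
\[
I_h=\{b\in R:(e_{23}(b)-1)M^i\subset M^{i+h}\text{ for all }i\},
\qquad h\ge1,
\]
descend from $R$ to $I$. The $R$-module $I_h/I_{h+1}$ embeds in
$\bigoplus_i\Hom_A(M_i,M_{i+h})$. This is a $C/\fm C$-module on which $R$
acts through $\psi$, and the assertion follows.

\emph{Step 2: bounding degrees.} Since $\dim R_0=d-1$, the theorem on
dimensions of fibers gives a maximal ideal $\fa$ of $R_0$ with
$\dim C/\fa C\le1$. Then $C/\fa C$ becomes finite over $R/\fa R$ after
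inverting a non-zero element of the latter. So there are an integer $n$ and
a finite set $E$ of maximal ideals of $R$ above $\fa$ with the following
property. If $\fc$ is maximal in $C$ and $\fn=\psi^{-1}(\fc)$ lies above
$\fa$ but not in $E$, then $C/\fc$ has degree at most $n$ over both $R/\fn$
and $A/\fm$, where $\fm$ is the maximal ideal below $\fc$.

Choose $j$ such that $\F_{p^j}$ contains the residue fields of $\fa$ and of
the members of $E$. Choose a prime $\ell>\max(n,2j)$. For $\fn$ and $\fm$
as above,
\begin{equation}\label{deg}
\ell\mid\deg\fn\iff\ell\mid\deg\fm .
\end{equation}

\emph{Step 3: an element of the kernel.} Let $e\in\wh R_0$ be the
idempotent of the factor at $\fa$, and put
\[
\nu=e\cdot\lim_{k\to\infty}\bigl(x^{p^{k!+j}}-x^{p^{k!}}\bigr)\in\ol Z .
\]
For $\fn$ above $\fa$ we have $\nu_\fn=[x]^{p^j}-[x]$, where $[x]$ is the
Teichm\"uller representative of $x$ in $\wh R_\fn$. For all other $\fn$ we
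have $\nu_\fn=0$. In particular $\nu_\fn=0$ for $\fn\in E$. Define
$\mu\in\wh R$ by $\mu_\fn=\nu_\fn$ if $\ell\mid\deg\fn$, and $\mu_\fn=0$
otherwise.

By Step 1 and \eqref{deg}, $e_{13}(\mu)$ acts on $V/\fm^kV$ as
$e_{13}(\nu)$ if $\ell\mid\deg\fm$, and as $e_{13}(0)$ otherwise. In both
cases it acts trivially.

It remains to see that $\mu\notin\ol Z$. Fix a homomorphism
$R_0\to\ol\F_p$ with kernel $\fa$. Each element of $\wh R$ then defines a
function of $x\in\ol\F_p^{\,\times}$. The functions defined by $\ol Z$ are
additive. The function defined by $\mu$ is $z\mapsto z^{p^j}-z$ on elements
of degree divisible by $\ell$, and zero elsewhere. Take $y$ of degree
$\ell$ and $z$ of degree $2j$. Then $\ell$ divides the degree of $y+z$, and
\[
\mu(y+z)-\mu(y)-\mu(z)=z^{p^j}-z\ne0. \qedhere
\]
\end{proof}

\subsection{Characteristic zero}
Let $F_n$, $n\in\Z$, be the Fibonacci numbers. Define the $R_0$-linear map
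\[
\Phi:R^2\to R,\qquad \Phi(x^n(v_1,v_2))=(F_nv_1-nv_2)\,x^n .
\]
It is recurrent, with polynomial $(y^2-xy-x^2)(y-x)^2$. Put $Z=\ker\Phi$
and $\G=\G_Z$. By Proposition \ref{rec}, $\G$ embeds in some $\GL_n(A)$.

An element $\mu\in\wh R^2$ is a family of $\Z_p^2$-valued measures $\mu_p$
on $\wh\Z$, indexed by the primes $p$ not invertible in $A$. Fix such a
$p$. The sequence $F_n$ extends continuously to $\wh\Z\to\Z_p$. As in
Skolem's method, it is given on each residue class $n=n_0+Mk$, for a
suitable $M$, by a convergent power series in $k\in\Z_p$. After cancelling
a possible common zero, we see that $n\mapsto[n:F_n]$ extends from
$\Z\smallsetminus\{0\}$ to a continuous map $\wh\Z\to\mathbb P^1(\Q_p)$.

Choose a basis $\alpha(n),\beta(n)$ of $\Z_p^2$, continuous in
$n\in\wh\Z$, such that $\alpha(n)$ spans this line. Let
$\lambda(n):\Z_p^2\to\Z_p$ be the coordinate along $\beta(n)$. Then
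\[
\Phi\mu_p=\delta\cdot\lambda\mu_p,
\]
where $\delta:\wh\Z\to\Z_p$ is continuous, and for $n\in\Z$ the value
$\delta(n)$ generates the ideal $(n,F_n)$ of $\Z_p$.

The module $Z\otimes\Z_p$ is spanned by the constants $\Z_p^2$ and the
elements $\alpha(n)x^n$. Write $\mu_p=\alpha\nu_1+\beta\nu_2$ and
approximate $\nu_1$ by Laurent polynomials. This shows that
\begin{equation}\label{Zbar}
\mu\in\ol Z\iff
\text{for every $p$, the measure $\lambda\mu_p$ is supported at $0$.}
\end{equation}

\begin{prop}\label{dual0}
$Cl_A(\G)=\G$.
\end{prop}

\begin{proof}
Let $\mu$ be as in Proposition \ref{rec}(i). Then $\Phi\mu=\sum c_nx^n$
lies in $R$. The coefficient $c_n$ is the mass which
$\delta\cdot\lambda\mu_p$ gives to any small neighborhood of $n$. Hence
$c_n\in\delta(n)\Z_p$ for every $p$, and so $c_n\in(n,F_n)R_0$. Thus
$\Phi\mu\in\Phi(R^2)$, and we may assume that $\Phi\mu=0$.

Fix $p$ and a clopen set $U\subset\wh\Z$ with $0\notin U$. For $m\ge1$, the
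function $1_U\lambda$ is periodic modulo $p^m$. So
$x^nv\mapsto1_U(n)\lambda(n)(v)\,x^n$ is a recurrent map $R^2\to R/p^mR$,
and it vanishes on $Z$. Hence $(\lambda\mu_p)|_U$ is a Laurent polynomial
modulo every $p^m$. That is,
\[
(\lambda\mu_p)|_U=\sum_{n\in\Z\cap U}a_nx^n,\qquad a_n\to0\text{ in }\Z_p .
\]
Now $\Phi\mu=0$ gives $\delta(n)a_n=0$. As $\delta(n)\ne0$ for every
non-zero integer $n$, all $a_n$ vanish. By \eqref{Zbar}, $\mu\in\ol Z$.
\end{proof}

\begin{prop}\label{nocsp0}
For no $V\in\Mod_A(\G)$ does $\wh\G$ act faithfully on $\wh V$.
\end{prop}

\begin{proof}
Let $\varepsilon_1,\varepsilon_2$ be the standard basis of $R^2$. We shall
find an integer $m\ge1$, a prime $p$ not invertible in $A$, and a non-zero
$n^*\in\wh\Z$ such that the $p$-components of both elements
$mx^{n^*}\varepsilon_i$ act trivially on $\wh V$ through $e_{13}$. By
\eqref{Zbar}, at least one of these components is not in $\ol Z$.

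For large $k$, the module $V$ embeds in the sum of its images in
$V_\fp/\fp^kV_\fp$, where $\fp$ runs over its associated primes. The
choices below can be made for finitely many modules at once. So we may
assume that $V$ has a single associated prime $\fp$.

Apply the Lie--Kolchin theorem to the vector spaces
$\fp^hV_\fp/\fp^{h+1}V_\fp$. Some finite index subgroup of $\G$ then has a
commutator subgroup which acts unipotently on $V$. By \eqref{comm},
$e_{13}(mR^2)$ acts unipotently for some $m\ge1$. Consequently the
$p$-component of $m\wh R^2$ acts trivially on $\wh V_\fm$ whenever
$p\notin\fm$. If $\fp\cap\Z\ne0$, any $p\notin\fp$ will do.

Suppose $\fp\cap\Z=0$. We may invert an integer $m_0$, provided that we
later take $p\nmid m_0$. By Noether normalization we may thus assume that
$V$ is finite and torsion-free over a polynomial ring $P$ over $\Z[1/m_0]$.
We may also assume that $\log$ and $\exp$ of unipotent and nilpotent
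endomorphisms of $V$ are given by polynomials with coefficients in $P$. Put
\[
\phi_i(n)=\log e_{13}(mx^n\varepsilon_i)\in\End_P(V).
\]
Since $x^n(n,F_n)\in Z$, we have
\begin{equation}\label{rel}
n\,\phi_1(n)+F_n\,\phi_2(n)=0\qquad(n\in\Z).
\end{equation}

Let $k$ be an algebraic closure of the fraction field of $P$. Let
$E\subset k^\times$ be generated by the eigenvalues of $t_x$ and the roots
of $y^2-y-1$. It consists of units of the integral closure of $P$. By
\eqref{comm}, the matrix entries of $\phi_i(n)$ are exponential polynomials
$\sum_{u\in E}f_u(n)u^n$ with $f_u\in k[n]$.

Choose $M$ such that $E^M$ is torsion-free. As functions on $M\Z$, these
exponential polynomials form the Laurent polynomial ring $k[n][E^M]$. In
this ring $n$ is a prime element which does not divide $F_n$. So
\eqref{rel} gives
\begin{equation}\label{div}
\phi_2(n)=n\,\psi(n),\qquad\phi_1(n)=-F_n\,\psi(n)\qquad(n\in M\Z),
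\end{equation}
where the entries of $\psi$ lie in the same ring. The sequence $\psi$
satisfies a monic recurrence over $P$ whose constant term is a unit, and
$\psi(n)\in\frac1n\End_P(V)$ for $n\ne0$. Hence all its values lie in
$\frac1{m_1}\End_P(V)$ for one integer $m_1$.

Now choose a prime $p\nmid m_0$ not invertible in $A$, and a prime
$\ell\nmid Mp(p^2-1)$. Let $n^*\in\wh\Z$ have component $1$ at $\ell$ and
$0$ at all other primes. Take integers $n_j\in M\Z$ tending to $n^*$. Then
$n_j\to0$ in $\Z_p$. Also $F_{n_j}\to0$ in $\Z_p$, because $\ell$ does not
divide the order of $\GL_2(\Z_p)$. By \eqref{div}, $\phi_i(n_j)\to0$
$p$-adically. So $e_{13}(mx^{n^*}\varepsilon_i)$ acts trivially on every
$V/p^hV$, and so does its $p$-component.
\end{proof}

Propositions \ref{dualp}--\ref{nocsp0} and Lemma \ref{csp} prove Theorem
\ref{counter}.

\begin{remark}
When $A$ is not a number ring, Theorem \ref{counter} shows that the CSP is
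not the answer to Question \ref{q}, but it does not provide another answer.
By Lemma \ref{baire}, duality still forces $\G$ to act faithfully on a
finitely generated $A$-module. We do not know whether a non-abelian free
group satisfies duality over some $A$, for example over $\Z[t]$. Corollary
\ref{betti} shows that such a ring cannot be a number ring.
\end{remark}

\end{document}
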